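\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{On the Measure and Regularity of the Free Boundary for Quasilinear Obstacle Problems with Variable Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the zero obstacle problem for heterogeneous operators of $p(x)$-Laplacian type, which may be degenerate or singular and need not be variational. We prove that the whole free boundary has locally finite $(n-1)$-dimensional Hausdorff measure and is rectifiable. This establishes, in a stronger form, a conjecture of Challal, Lyaghfouri, Rodrigues and Teymurazyan. No differentiability in $x$ is needed: it is enough that the modulus of continuity of the coefficients, and that of $p$ multiplied by $\ln(1/r)$, satisfy the square Dini condition. Both conditions are optimal. In particular, for exponents with modulus $|\ln r|^{-s}$ the result holds exactly when $s>3/2$. For H\"older continuous data we also show that the free boundary is a $C^{1,\beta}$ hypersurface outside a closed set of null perimeter.
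\end{abstract}

\section{Introduction}

Two classical results bound the size of the free boundary in the obstacle problem. Br\'ezis and Kinderlehrer \cite{BK} proved, for non degenerate quasilinear operators, that the coincidence set has locally finite perimeter. Caffarelli \cite{C1} proved, for the Laplacian, that the whole free boundary has locally finite $\Hn$-measure. The second property is stronger, because the perimeter only measures the essential free boundary and ignores the points where the coincidence set has density zero.

For the $p$-Laplacian, porosity of the free boundary was obtained in \cite{KKPS}, and the $\Hn$-estimate by Lee and Shahgholian \cite{LS} for $p>2$. That estimate was extended in \cite{CLR} and \cite{ZZ} to classes of operators independent of $x$ which cover $1<p<\infty$. For the $p(x)$-Laplacian with a Lipschitz exponent, porosity is due to Challal and Lyaghfouri \cite{CL}.

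General heterogeneous operators $\Div(a(x,\nabla u))$ with variable growth were studied by Challal, Lyaghfouri, Rodrigues and Teymurazyan \cite{CLRT}. Under bounds on second derivatives of $a$, they proved the $\Hn$-estimate when $p$ is constant, and the finiteness of the perimeter when the operator is neither degenerate nor singular. They conjectured that, under similar assumptions, the essential free boundary of the $p(x)$-obstacle problem has finite $\Hn$-measure. The later results we know of still differentiate the operator in $x$. These are the bounded variation estimates of Rodrigues \cite{Ro} for two phases, and the $\Hn$-estimate of Yu and Zheng \cite{YZ} for a constant $p\ge2$, a $C^2$ coefficient and a superlinear term. Concerning finer properties, Andersson \cite{An} obtained almost everywhere $C^{1,\beta}$ regularity of the free boundary for $\Delta_pu=\chi_{\{u>0\}}$ with constant $p>2$. Figalli, Krummel and Ros-Oton \cite{FKR} proved rectifiability for the $p$-Laplacian with a strictly $p$-superharmonic obstacle.

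Here we prove the conjecture of \cite{CLRT} for the whole free boundary, and we determine how much continuity in $x$ it requires. Under the square Dini condition \eqref{1.6} below, the free boundary has locally finite $\Hn$-measure (Theorem \ref{t5.1}) and is rectifiable (Theorem \ref{t5.2}). Without this condition even the perimeter can be infinite, already for the $p(x)$-Laplacian with $f=1$ (Theorem \ref{t7.1}). For H\"older data, the countable union of $C^1$ pieces obtained in \cite{CLRT} is replaced by a relatively open $C^{1,\beta}$ hypersurface (Theorem \ref{t6.1}).

The proofs in \cite{BK,C1,LS,CLRT} differentiate the equation and test it with a truncated derivative of the solution. Our equation cannot be differentiated. We apply this idea instead to frozen equations on Whitney balls of $\{u>0\}$, with a vector-valued truncation adapted to the distance to the coincidence set. We then add the resulting identities in such a way that all the errors are quadratic.

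Let $\Omega\subset\R^n$, $n\ge2$, be open and bounded, and let
\begin{equation}\label{1.1}
1<p_-\le p(x)\le p_+<\infty,\qquad x\in\Omega.
\end{equation}
Given $u_0\in W^{1,p(\cdot)}(\Omega)$ with $0\le u_0\le M_0$, let $\mathcal K$ be the set of nonnegative functions in $u_0+W_0^{1,p(\cdot)}(\Omega)$. We study the solution of
\begin{equation*}(P)\qquad
u\in\mathcal K,\qquad \int_\Omega a(x,\nabla u)\cdot\nabla(v-u)+f(v-u)\,dx\ge0\quad\forall v\in\mathcal K.
\end{equation*}
We write $Au=\Div(a(x,\nabla u))$ and denote the free boundary by $\Gamma=\Omega\cap\partial\{u>0\}$. For a fixed $\kappa\in[0,1]$ we set
$$
g(x,t)=(\kappa+t^2)^{\frac{p(x)-2}2}\,t,\qquad G(x,t)=t\,g(x,t).
$$
For every $x$, the field $a(x,\cdot)$ is continuous, locally Lipschitz in $\R^n\setminus\{0\}$, vanishes at $0$, and satisfies for a.e. $\eta$ and all $\xi$
\begin{align}
D_\eta a(x,\eta)\xi\cdot\xi&\ge c_0(\kappa+|\eta|^2)^{\frac{p(x)-2}2}|\xi|^2,\label{1.2}\\
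|D_\eta a(x,\eta)|&\le c_1(\kappa+|\eta|^2)^{\frac{p(x)-2}2},\label{1.3}
\end{align}
where $c_0,c_1>0$. The dependence on $x$ is measured by two nondecreasing functions $\omega_0,\omega_1\ge0$. For $r=|x-y|$ and $\eta\ne0$ we assume
\begin{gather}
|p(x)-p(y)|\le\omega_1(r),\label{1.4}\\
|a(x,\eta)-a(y,\eta)|\le\big(\omega_0(r)+\omega_1(r)|\ln(\kappa+|\eta|^2)|\big)\big(g(x,|\eta|)+g(y,|\eta|)\big),\label{1.5}\\
\int_0^{1/2}\frac{\omega(r)^2}{r}\,dr<\infty,\qquad\text{where }\ \omega(r):=\omega_0(r)+\omega_1(r)\ln\frac1r.\label{1.6}
\end{gather}
Finally, we assume that for some Radon measure $\mu\ge0$ on $\Omega$
\begin{equation}\label{1.7}
0<\lambda\le f\le\Lambda,\qquad\int_B|f-f_B|^2dx\le r^n\omega_0(r)^2+r\mu(B)
\end{equation}
for every ball $B\Subset\Omega$ of radius $r$, where $f_B$ is the mean of $f$ on $B$. Assumptions \eqref{1.1}--\eqref{1.7} are in force in Sections 2 to 6.

\begin{remark}
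The model operator is $\Div\big(M(x)(\kappa+|\nabla u|^2)^{\frac{p(x)-2}2}\nabla u\big)$, with $M$ between two positive constants. Then $\omega_0$ and $\omega_1$ are multiples of the moduli of continuity of $M$ and $p$. Condition \eqref{1.6} holds for H\"older moduli, and also for $\omega_0(r)=C|\ln r|^{1-s}$, $\omega_1(r)=C|\ln r|^{-s}$ near $0$ when $s>3/2$. The second part of \eqref{1.7} holds with $\mu=0$ if $f$ has a square Dini modulus, after enlarging $\omega_0$. By Poincar\'e's inequality it holds with $\mu=C\Lambda|Df|$ for every bounded $f\in BV_{\loc}(\Omega)$.
\end{remark}

\begin{remark}
For $\kappa=0$, the standing Lipschitz assumptions of \cite{CLRT} are the case $\omega_0(r)=\omega_1(r)=Cr$. For $\kappa>0$ they give \eqref{1.5} when $|\eta|\ge1$, and the bound on $D_xD_\eta a$ in the perimeter theorem of \cite{CLRT} gives it when $|\eta|\le1$. Our hypotheses therefore contain those of both measure estimates of \cite{CLRT}, and those of the conjecture.
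\end{remark}

We only use $(P)$ through the following standard facts (cf. \cite{CL,CLRT}).

\begin{proposition}\label{p1.1}
We have $0\le u\le M_0$ and $f\chi_{\{u>0\}}\le Au\le f$ in $\Omega$.
\end{proposition}

\begin{proof}
Take $v=\min(u,M_0)$, $v=u+\varphi$ and $v=u-\varphi\min(u,\epsilon)$ in $(P)$, where $\varphi\in C_c^\infty(\Omega)$ and $0\le\varphi\le1$. In the last case use $a(x,\eta)\cdot\eta\ge0$, divide by $\epsilon$ and let $\epsilon\to0$.
\end{proof}

All results are local. We fix $\Omega'\Subset\Omega$, enlarged slightly when necessary, and consider balls centred in $\Omega'$ with radius at most a small $r_0$. Unless stated otherwise, the positive constants $C,c,r_0$ depend only on $n$, $p_\pm$, $c_0$, $c_1$, $\lambda$, $\Lambda$, $M_0$, $\omega_0$, $\omega_1$, $\dist(\Omega',\partial\Omega)$, and on the bounds $K,K'$ when these appear in a statement. Since $\omega(s)\le C\omega(t)$ for $s\le t\le\min(20s,1/2)$, we have
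\begin{equation}\label{1.8}
\omega(r)^2\le C\int_r^{2r}\omega(t)^2\frac{dt}t\longrightarrow0\qquad\text{as }r\to0.
\end{equation}

In Section 2 we prove compactness for rescaled solutions, and in Section 3 we deduce the growth rate and the porosity. Section 4 contains second order estimates for frozen operators. Section 5 gives the $\Hn$-estimate and the rectifiability, Section 6 the $C^{1,\beta}$ regularity, and Section 7 the counterexamples.

\section{A class of rescaled problems}

Put $s_-=\min(1,p_--1)$, $s_+=\max(1,p_+-1)$ and $N=1+1/s_-$. Let $\mathcal F$ be the class of pairs $(b,h)$ such that
$$
h(t)=\big(k+(1-k)t^2\big)^{\frac{q-2}2}t\qquad\text{for some }k\in[0,1],\ q\in[p_-,p_+],
$$
and $b:\R^n\to\R^n$ is continuous, locally Lipschitz off the origin, $b(0)=0$, and
$$
Db(\eta)\xi\cdot\xi\ge c_0\frac{h(|\eta|)}{|\eta|}|\xi|^2,\qquad|Db(\eta)|\le c_1\frac{h(|\eta|)}{|\eta|}.
$$
This class is compact for locally uniform convergence. We have $h(1)=1$ and $s_-\le th'/h\le s_+$, and the last bounds also hold for $g(x,\cdot)$. Set
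$$
H(t)=\int_0^th,\qquad\D(\xi,\eta)=\frac{h(|\xi|+|\eta|)}{|\xi|+|\eta|}|\xi-\eta|^2.
$$
Integration along segments gives the usual inequalities (see \cite{DE})
\begin{equation}\label{2.1}
(b(\xi)-b(\eta))\cdot(\xi-\eta)\ge c\,\D(\xi,\eta),\qquad|b(\xi)-b(\eta)||\xi-\eta|\le C\,\D(\xi,\eta).
\end{equation}
They hold as well for the field $h(|\eta|)\eta/|\eta|$.

\begin{proposition}\label{p2.1}
Let $(b,h)\in\mathcal F$, $R'<R$, and let $w\in W^{1,H}(B_R)$ satisfy $|\Div b(\nabla w)|\le L\le\Lambda$. With constants that may depend on $R$ and $R'$:

$i)$ If $\int_{B_R}H(|\nabla w|)\le K$ or $|w|\le K$, then $\|\nabla w\|_{C^\alpha(B_{R'})}\le C$ for a uniform $\alpha\in(0,1)$.

$ii)$ If $w\ge0$, then $\sup_{B_{R'}}w\le C(\inf_{B_{R'}}w+h^{-1}(L))$.

$iii)$ If $w\ge0$, $\Div b(\nabla w)\ge\lambda$ in $\{w>0\}$, $y_0\in\overline{\{w>0\}}$ and $B_s(y_0)\Subset B_R$ with $s\le1$, then $\sup_{B_s(y_0)}w\ge cs^N$.
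\end{proposition}

\begin{proof}
Parts $i)$ and $ii)$ are Lieberman's estimates \cite{Li}. They involve only the structure constants, so they pass from smooth to Lipschitz fields by approximation. In $iii)$ we may assume $w(y_0)>0$. The function $\Psi(y)=\int_0^{|y-y_0|}h^{-1}(c't)\,dt$ satisfies $|\Div b(\nabla\Psi)|\le Cc'\le\lambda$ for small $c'$. If $w\le\Psi$ on $\partial B_s(y_0)$, comparison in $\{w>0\}$ gives $w(y_0)=0$, which is false. It remains to note that $\Psi\ge cs^N$ on $\partial B_s(y_0)$.
\end{proof}

Define $m(z,r)$ by $g(z,m(z,r))=r$, so that $r^N\le m(z,r)\le1$ for small $r$. For $\kappa=0$ this is $r^{1/(p(z)-1)}$. We call $(z,r,m)$ \emph{admissible} if $m(z,r)\le m\le r^{-2}$, and we then set
$$
v(y)=\frac{u(z+ry)}{rm},\quad\hat a(y,\eta)=\frac{a(z+ry,m\eta)}{g(z,m)},\quad\hat g(y,t)=\frac{g(z+ry,mt)}{g(z,m)}.
$$
The pair $b=\hat a(0,\cdot)$, $h=\hat g(0,\cdot)$ belongs to $\mathcal F$, and
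$$
F_v:=\Div\hat a(y,\nabla v)=\frac r{g(z,m)}(Au)(z+ry)\in[0,\Lambda].
$$
When $m=m(z,r)$ we call $v$ the \emph{natural rescaling} at $(z,r)$.

For $r^N\le m\le r^{-2}$ we have $|\ln(\kappa+m^2t^2)|\le C\ln(1/r)+2|\ln t|$. Hence \eqref{1.4} and \eqref{1.8} give, for $|x-z|\le8r$,
\begin{equation}\label{2.2}
g(x,mt)\le C\max(t,1/t)^{\omega_1(8r)}g(z,mt),\qquad m(x,r)\le Cm(z,r).
\end{equation}
The left side of \eqref{1.5} may be replaced by $|g(x,|\eta|)-g(y,|\eta|)|$. So for any fixed $\sigma\in(0,s_-)$, small $r$ and $y\in B_2$,
\begin{equation}\label{2.3}
|\hat a(y,\eta)-b(\eta)|+|\hat g(y,|\eta|)-h(|\eta|)|\le C\omega(2r)\big(1+|\eta|^\sigma h(|\eta|)\big).
\end{equation}

The next theorem is a scale invariant form of the higher integrability and freezing arguments of Zhikov \cite{Zh} and of Acerbi and Mingione \cite{AM}.

\begin{theorem}\label{t2.1}
There is $\gamma>0$ such that, if $(z,r,m)$ is admissible, $r\le r_0$ and $v\le K$ in $B_8$, then
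$$
\int_{B_2}H(|\nabla v|)^{1+\gamma}+\|v\|_{C^{1/2}(B_2)}\le C.
$$
In particular, taking $m=1/r$, the solution $u$ is continuous.
\end{theorem}

\begin{proof}
Let $l\in[0,M_0]$. Test the equation with $(u-l)\zeta^{1+s_+}$, where $\zeta$ is a cutoff in $B_{2s}(x')$. Since $st\le CG(x,t)+s\,m(x',s)$ by \eqref{2.2}, we get
\begin{equation}\label{2.4}
\int_{B_s(x')}G(x,|\nabla u|)\le C\int_{B_{2s}(x')}G\Big(x,\frac{|u-l|}s\Big)+Cs^{n+1}m(x',s).
\end{equation}
With $l=0$ this gives a constant $K_1$ such that
\begin{equation}\label{2.5}
\int_{B_{4r}(z)}G(x,|\nabla u|)\le K_1r^nG(z,m).
\end{equation}
The next two steps use only \eqref{2.5}.

\emph{Step 1: higher integrability.} Let $B_{2s}(x')\subset B_{4r}(z)$, and let $G_-(t)$ be the infimum of $G(x,t)$ over $B_{2s}(x')$. It is equivalent to an $N$-function with indices between $1+s_-$ and $1+s_+$. By \eqref{2.2}, $G(x,t)\le CG_-(t)+Cs\,m(x',s)$ for $t\le M_0/s$, and $s\,m(x',s)\le CG(z,m)$. Take for $l$ the mean of $u$ in \eqref{2.4}. The Sobolev--Poincar\'e inequality for $G_-$ \cite[Theorem 7]{DE} gives, for some $\theta\in(0,1)$,
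$$
s^{-n}\int_{B_s(x')}G(x,|\nabla u|)\le C\Big(s^{-n}\int_{B_{2s}(x')}G(x,|\nabla u|)^\theta\Big)^{1/\theta}+CG(z,m).
$$
By Gehring's lemma \cite[Chapter 6]{Gi}, $|\nabla v|\hat g(y,|\nabla v|)$ is bounded in $L^{1+2\gamma}(B_2)$ for some $\gamma>0$. For small $r$, \eqref{2.2} then gives the integral bound of the theorem. From now on we fix $\sigma$ in \eqref{2.3} with $N\sigma\le\gamma$.

\emph{Step 2: comparison.} Let $w\in v+W_0^{1,H}(B_2)$ be such that $F_w:=\Div b(\nabla w)$ satisfies $|F_w|\le\Lambda$. Testing with $w-v$ gives $\int_{B_2}H(|\nabla w|)\le C$. Put $\mathcal E=b(\nabla v)-\hat a(y,\nabla v)$. The conjugate function of $H$ satisfies $H^*(t^\sigma h(t))\le Ct^{N\sigma}H(t)\le CH(t)^{1+\gamma}$ for $t\ge1$. So by \eqref{2.3} and Step 1, $v-w$ is an admissible test function in both equations, and
\begin{equation}\label{2.6}
\begin{gathered}
c\int_{B_2}\D(\nabla v,\nabla w)\le\int_{B_2}\mathcal E\cdot\nabla(v-w)-\int_{B_2}(F_v-F_w)(v-w),\\
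\int_{B_2}|\mathcal E||\nabla(v-w)|\le C\omega(2r).
\end{gathered}
\end{equation}
Since $H(|\xi-\eta|)^2\le C\D(\xi,\eta)H(|\xi|+|\eta|)$, we also have
\begin{equation}\label{2.7}
\int_{B_2}H(|\nabla v-\nabla w|)\le C\Big(\int_{B_2}\D(\nabla v,\nabla w)\Big)^{1/2}.
\end{equation}

\emph{Step 3: iteration.} Choose $w$ with $F_w=F_v$. Then \eqref{2.7} is at most $C\omega(2r)^{1/2}$, and $|\nabla w|\le C$ in $B_1$. Using \eqref{2.3} once more, we get for $\tau\le1/4$
$$
\tau^{-n}\int_{B_{4\tau}}|\nabla v|\,\hat g(y,|\nabla v|)\le C\big(1+\tau^{-n}\omega(2r)^{1/2}\big).
$$
Fix $\tau$, and then $r_0$, so that the right side is at most $K_1\tau^{-1/2}$. Then \eqref{2.5} holds for the admissible triple $(z,\tau r,\tau^{-1/2}m)$. Induction and Step 1 give $\int_{B_s(z)}|\nabla u|\le Cms^n(r/s)^{1/2}$ for $s\le r$. The same argument applies to $(z',r/2,\max(m,m(z',r/2)))$ for every $z'\in B_{2r}(z)$, and Morrey's lemma gives the H\"older bound.
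\end{proof}

\begin{corollary}\label{c2.1}
Let $(z_k,r_k,m_k)$ be admissible, with $r_k\to0$ and $v_k\le K$ in $B_8$. Along a subsequence, $(b_k,h_k)\to(b,h)\in\mathcal F$, and $v_k\to v\in C^1(B_2)$ uniformly and in $W^{1,1}_{\loc}(B_2)$. Moreover $\Div b(\nabla v)$ is the weak-$*$ limit of $F_{v_k}$.
\end{corollary}

\begin{proof}
The functions $w_k$ of Step 3 are bounded in $C^{1,\alpha}_{\loc}(B_2)$, and $v_k-w_k\to0$ in $W^{1,1}(B_2)$. We pass to the limit in their equations.
\end{proof}

\section{Growth of the solution and porosity of the free boundary}

The upper bound below follows the compactness argument of \cite{KKPS,CL,CLRT}.

\begin{theorem}\label{t3.1}
For $r\le r_0$ we have
\begin{align}
\sup_{B_r(z)}u&\le C\,r\,m(z,r)\qquad\text{if }u(z)=0,\label{3.1}\\
\sup_{B_r(z)}u&\ge c\,r\,m(z,r)\qquad\text{if }z\in\overline{\{u>0\}}.\label{3.2}
\end{align}
If $z\in\Gamma$, then $B_r(z)\cap\{u>0\}$ contains a ball of radius $cr$. Hence $|\Gamma|=0$ and $Au=f\chi_{\{u>0\}}$ a.e.
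\end{theorem}

\begin{proof}
Let $S(z,r)=\sup_{B_r(z)}u/(r\,m(z,r))$. For \eqref{3.1} it suffices to show that $S(z,r)\le\max(C,S(z,8r))$ when $r$ is small and $u(z)=0$. Otherwise there are zeros $z_k$ and radii $r_k\to0$ with $S(z_k,r_k)>\max(k,S(z_k,8r_k))$. Rescale with the admissible value $m_k=r_k^{-1}\sup_{B_{r_k}(z_k)}u$. Then $v_k\le8^N$ in $B_8$ and $F_{v_k}\le\Lambda k^{-s_-}$. The limit given by Corollary \ref{c2.1} satisfies $v\ge0$, $\Div b(\nabla v)=0$, $v(0)=0$ and $\sup_{B_1}v=1$. This contradicts Proposition \ref{p2.1} $ii)$.

Next we claim that, for a small fixed $\epsilon$ and all small $r$, $S(z,8r)\le\epsilon$ implies $S(z,r)\le\epsilon$. Otherwise a sequence of natural rescalings converges to a function $v$ with $0\le v\le8^N\epsilon$ in $B_2$, $\sup_{B_1}v\ge\epsilon$, and $\Div b(\nabla v)\ge\lambda$ in $\{v>0\}$. For small $\epsilon$ this contradicts Proposition \ref{p2.1} $iii)$. By iteration, $S(z,r)\le\epsilon$ for one small $r$ forces $u(z)=0$. This proves \eqref{3.2} in $\{u>0\}$, and by continuity in its closure.

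Finally, let $z\in\Gamma$ and choose $y\in\overline B_{r/2}(z)$ with $u(y)\ge cr\,m(z,r)$. Let $z'$ be a zero of $u$ nearest to $y$. By \eqref{3.1} and \eqref{2.2}, $u(y)\le C|y-z'|m(z,r)$, so $|y-z'|\ge cr$.
\end{proof}

\section{Second order estimates for frozen operators}

In this section $(b,h)\in\mathcal F$, $f_0\in[\lambda,\Lambda]$ is a constant, and
\begin{equation}\label{4.1}
w\in C^1(B_{3/2}),\quad|\nabla w|\le K,\quad\Div b(\nabla w)=f_0\ \text{ in }O:=\{\nabla w\ne0\}.
\end{equation}
The equation is locally uniformly elliptic in $O$, so difference quotients give $w\in W^{2,2}_{\loc}(O)$. In $O$ we write
$$
t=|\nabla w|,\quad\nu=\frac{\nabla w}t,\quad P=I-\nu\otimes\nu,\quad\Sigma=\frac{h(t)}tD^2w,
$$
and we set $W=b(\nabla w)$ and $Z_w=h(t)\nu$, both equal to zero outside $O$. With the convention $(DW)_{ik}=\partial_kW_i$, we have a.e. in $O$
\begin{equation}\label{4.2}
DW=\mathcal A\Sigma,\qquad DZ_w=J\Sigma,\qquad J=P+\frac{th'(t)}{h(t)}\nu\otimes\nu,
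\end{equation}
where $\mathcal A$ is measurable, $\mathcal A\xi\cdot\xi\ge c_0|\xi|^2$ and $|\mathcal A|\le c_1$. (If $b$ is only Lipschitz, mollify it and take a weak-$*$ limit to obtain $\mathcal A$.) The equation reads $\tr(\mathcal A\Sigma)=f_0$. As $\Sigma$ is symmetric, this implies
\begin{equation}\label{4.3}
c\le|\Sigma|\le C(1+|P\Sigma|).
\end{equation}
For a symmetric matrix $S\ge0$, ellipticity applied to the columns of $\Sigma S^{1/2}$ gives
\begin{equation}\label{4.4}
\tr(\mathcal A\Sigma S\Sigma)\ge c_0\tr(\Sigma S\Sigma).
\end{equation}
Finally, the columns of $DW$ are divergence free in $O$. So for $\phi\in W^{1,2}_{\loc}(O;\R^n)$,
\begin{equation}\label{4.5}
\Div(DW\phi)=\tr(DW\,D\phi).
\end{equation}

\begin{lemma}\label{l4.1}
The fields $W$ and $Z_w$ belong to $W^{1,2}(B_1)$, with norms at most $C$. Moreover $|B_1\cap\{0<|Z_w|<s\}|\le Cs$ for all $s>0$.
\end{lemma}

\begin{proof}
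Let $0<s'<s$ and $\phi=(\min(|Z_w|,s)-s')^+\nu$. Then $D\phi=S\Sigma$ with $S\ge0$ symmetric, and $S\ge(1-s'/|Z_w|)P+s_-\nu\otimes\nu$ where $s'<|Z_w|<s$. Let $\zeta\in C_c^\infty(B_{3/2})$ be a cutoff equal to $1$ on $B_1$. By \eqref{4.4} and \eqref{4.5},
$$
\int_{\{s'<|Z_w|<s\}}\zeta^2\Big(|\Sigma\nu|^2+\Big(1-\frac{s'}{|Z_w|}\Big)|P\Sigma|^2\Big)\le Cs\int_{\{|Z_w|>s'\}}\zeta|\nabla\zeta||\Sigma\nu|.
$$
Take first $s=h(K)+1$, use Young's inequality and let $s'\to0$. This gives $\int_O\zeta^2|\Sigma|^2\le C$. Since $W$ and $Z_w$ are continuous and vanish outside $O$, the first claim follows by truncation. For general $s$ the right side is now at most $Cs$, and \eqref{4.3} gives the second claim.
\end{proof}

We will truncate with the map
$$
\Theta(\xi)=\vartheta(|\xi|)\frac\xi{|\xi|},\qquad\vartheta(s)=\sin\big(\min(s,\pi/2)\big).
$$
Both $\Theta$ and $D\Theta$ are bounded and Lipschitz on $\R^n$, and $|\Theta(\xi)|\le\min(1,|\xi|)$.

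\begin{lemma}\label{l4.2}
There is $\delta=\delta(n,p_\pm,c_0,c_1,\lambda)\in(0,1)$ with the following property. Assume \eqref{4.1}, with the equation valid in all of $B_{3/2}$. Let $\ell$ be Lipschitz in $B_1$, with $\inf\ell>0$, $|\nabla\ell|\le\delta$ and $|Z_w|\le K'\ell$. Set
$$
\phi_w=\Theta(Z_w/\ell),\qquad Q_w=\tr(DW\,D\phi_w).
$$
Then a.e. in $B_1$, for all $\xi\in\R^n$,
\begin{gather}
\ell^2|D\phi_w|^2+\vartheta'(|Z_w|/\ell)\le C\ell Q_w,\label{4.6}\\
|DW(\Theta(\xi)-\phi_w)|\le C\sqrt{\ell Q_w}\,|\xi-Z_w/\ell|+C|\xi-Z_w/\ell|^2.\label{4.7}
\end{gather}
Moreover, for every $W^{1,2}_{\loc}$ vector field $\phi$ on an open subset of $B_1$,
\begin{equation}\label{4.8}
\Div\big(f_0\phi+D\phi\,W-W\Div\phi-DW(\phi-\phi_w)\big)=Q_w.
\end{equation}
\end{lemma}

\begin{proof}
We have $DW=0$ a.e. on $\{W=0\}$ and $\Div W=f_0$, so $B_1\setminus O$ is null. Put $s=|Z_w|/\ell$ and
$$
S=D\Theta(Z_w/\ell)=\frac{\vartheta(s)}sP+\vartheta'(s)\nu\otimes\nu,\qquad T=\tr(\Sigma S\Sigma).
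$$
Since $\vartheta'(s)\le\vartheta(s)/s\le1$, we have $T\ge\vartheta'(s)|\Sigma|^2$ and $T\ge|S\Sigma|^2$. By \eqref{4.2},
$$
\ell D\phi_w=SJ\Sigma-s\vartheta'(s)\,\nu\otimes\nabla\ell.
$$
Here $SJ=JS\ge s_-S$ and $s\vartheta'(s)\le\frac\pi2\vartheta'(s)$. So \eqref{4.4} and the lower bound in \eqref{4.3} give
$$
\ell Q_w\ge c_0s_-T-C\delta\,\vartheta'(s)|\Sigma|\ge\tfrac12c_0s_-T
$$
for small $\delta$, and \eqref{4.6} follows.

Since $s\le K'$, we have $|P\Sigma|^2\le CT$, and \eqref{4.3} gives $|DW|\le C(1+\sqrt T)$. With $\Delta=\xi-Z_w/\ell$, Taylor's formula gives
$$
|\Theta(\xi)-\phi_w-S\Delta|\le C\min(|\Delta|,|\Delta|^2).
$$
As $|DW\,S|\le c_1\sqrt T$, we obtain \eqref{4.7}.

Identity \eqref{4.5} now holds in all of $B_1$. We also have
$$
\Div(D\phi\,W-W\Div\phi)=\tr(DW\,D\phi)-f_0\Div\phi,
$$
for smooth $\phi$ and then by approximation. These two identities give \eqref{4.8}.
\end{proof}

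\section{$\mathcal H^{n-1}$-measure and rectifiability of the free boundary}

The following two theorems are our main results. They hold for every $\kappa\in[0,1]$.

\begin{theorem}\label{t5.1}
Assume \eqref{1.1}--\eqref{1.7}. For $x_0\in\Gamma\cap\Omega'$ and $r\le r_0$,
$$
\Hn(\Gamma\cap B_r(x_0))\le C\big(r^{n-1}+\mu(B_{6r}(x_0))\big).
$$
More precisely, for each $s\le r$ the set $\Gamma\cap B_r(x_0)$ can be covered by at most $C(r^{n-1}+\mu(B_{6r}(x_0)))s^{1-n}$ balls of radius $2s$. In particular $\{u>0\}$ has locally finite perimeter in $\Omega$.
\end{theorem}

\begin{theorem}\label{t5.2}
Assume \eqref{1.1}--\eqref{1.7}. Up to an $\Hn$-null set, $\Gamma$ is contained in a countable union of $C^1$ hypersurfaces.
\end{theorem}

\subsection{Some auxiliary lemmas}

Set $V=a(x,\nabla u)$ and $Z=g(x,|\nabla u|)\nabla u/|\nabla u|$, with $Z=0$ where $\nabla u=0$. We first need a comparison estimate with a quadratic error. The degeneracy produces an extra term, carried by the set where the gradient is small, which will be absorbed later.

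\begin{lemma}\label{l5.1}
Let $v$ be the natural rescaling at $(z,r)$, with $0<v\le K$ in $B_8$. Put $\hat f(y)=f(z+ry)$, $\hat V(y)=V(z+ry)/r$ and $\hat Z(y)=Z(z+ry)/r$. Let $f_0$ be the mean of $\hat f$ on $B_2$, and let $w\in v+W_0^{1,H}(B_2)$ solve $\Div b(\nabla w)=f_0$. Then for every $\tau\in(0,1)$
\begin{multline*}
\int_{B_1}\min\big(1,|\hat V-W|+|\hat Z-Z_w|\big)^2\\
\le\tau|B_2\cap\{|\hat Z|<\tau\}|+C_\tau\Big(\omega(2r)^2+\int_{B_2}|\hat f-f_0|^2\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Write $t=|\nabla v|$, $\Delta=|\nabla v-\nabla w|$ and $\D=\D(\nabla v,\nabla w)$. Let $\Phi$ be the gradient of the Newtonian potential of $(\hat f-f_0)\chi_{B_2}$, and put $\theta=\omega(2r)+|\Phi|$. Then $\theta\le C$ and $\|\Phi\|_{L^2(B_2)}\le C\|\hat f-f_0\|_{L^2(B_2)}$. By \eqref{2.6} and \eqref{2.3},
$$
\int_{B_2}\D\le C_1\int_{B_2}\theta\,(1+t^\sigma h(t))\Delta.
$$
We claim that, for $t_0,\tau'\in(0,1)$,
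\begin{equation}\label{5.1}
C_1\theta(1+t^\sigma h(t))\Delta\le\tfrac12\D+\tau'\chi_{\{t<t_0\}}+C_{t_0,\tau'}\theta^2\big(1+H(t)^{1+\gamma}\big).
\end{equation}
If $t\ge t_0$, put $x=\Delta/t$. Then $\D\ge cH(t)\min(x^2,x^{1+s_-})$, and the left side is at most $C_{t_0}H(t)\theta t^\sigma x$. Young's inequality bounds it by $\frac12\D+C_{t_0}H(t)\big((\theta t^\sigma)^2+(\theta t^\sigma)^N\big)$. This suffices, since $N\ge2$ and $N\sigma\le\gamma$. If $t<t_0$, the left side is at most $2C_1\theta\Delta$. For $\Delta\le1$ this is at most $\tau'+C\theta^2/\tau'$. For $\Delta>1$ we use $\D\ge c\Delta^{1+s_-}$ and Young's inequality.

The term $\theta^2H(t)^{1+\gamma}$ needs some care, because $\Phi$ is only small in $L^2$. In \eqref{2.6} the field $\Phi$ occurs without the factor $t^\sigma h(t)$. We therefore use \eqref{5.1} as stated only with $\omega(2r)$ in place of $\theta$, and treat $|\Phi|\Delta$ separately. The cases above give
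$$
C_1|\Phi|\Delta\le\tfrac14\D+\tau'\chi_{\{t<t_0\}}+C_{t_0,\tau'}|\Phi|^2\Big(1+\frac{t}{h(t)}\chi_{\{t\ge1\}}\Big),
$$
where for $t\ge t_0$ we have applied Young's inequality with $|\Phi|/h(t)$ in place of $\theta t^\sigma$. To integrate the last term, note that Step 3 of Theorem \ref{t2.1} gives $\int_{B_s(y)}t\le Cs^{n-1/2}$ for $y\in B_2$, $s\le1/2$. So the gradient $\Xi$ of the Newtonian potential of $t\chi_{B_2}$ is bounded. With a cutoff $\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$,
$$
\int_{B_2}|\Phi|^2t=-\int\Xi\cdot\nabla(\zeta|\Phi|^2)\le C\|\Phi\|_{W^{1,2}(B_3)}^2\le C\int_{B_2}|\hat f-f_0|^2.
$$
Since $t/h(t)\le t$ for $t\ge1$, these estimates and Theorem \ref{t2.1} yield
\begin{equation}\label{5.2}
\int_{B_2}\D\le8\tau'|B_2\cap\{t<t_0\}|+C_{t_0,\tau'}\Big(\omega(2r)^2+\int_{B_2}|\hat f-f_0|^2\Big).
\end{equation}

In $B_1$ we have $|\nabla w|\le K_2$ by Proposition \ref{p2.1}. There
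$$
\min\big(1,|\hat V-W|+|\hat Z-Z_w|\big)^2\le C\omega(2r)^2+Ch(t_0)^2\chi_{\{t<t_0\}}+C_{t_0}\D.
$$
Indeed, $\D\ge c$ if $t+|\nabla w|>3K_2+1$. Otherwise we use \eqref{2.3}, together with \eqref{2.1} if $t+|\nabla w|\ge t_0$, and with $|b(\eta)|\le Ch(|\eta|)$ if not. Choose $t_0$ so small that $Ch(t_0)^2\le\tau/2$ and that $t<t_0$ implies $|\hat Z|<\tau$. Then choose $\tau'$ small in \eqref{5.2}.
\end{proof}

Fix $x_0\in\Gamma$ and a small $R$. In this section $B_R$, $B_{2R}$, $B_{3R}$ are centred at $x_0$, and
$$
d(x)=\dist(x,\{u=0\}),\qquad U=\{u>0\}\cap B_{2R}.
$$
Choose a maximal family of points $x_j\in U$ such that the balls $B_{r_j/5}(x_j)$, with $r_j=d(x_j)/20$, are disjoint. Put $B^j=B_{r_j}(x_j)$. The balls $\frac12B^j$ cover $U$. The balls $2B^j$ lie in $B_{3R}\cap\{u>0\}$ and have bounded overlap. Normalizing squares of cutoff functions, we obtain a smooth partition of unity $(\psi_j)$ on $U$, subordinate to $(B^j)$, with
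$$
|\nabla\psi_j|\le C\psi_j^{1/2}/r_j.
$$

By \eqref{3.1} and \eqref{2.2}, Lemma \ref{l5.1} applies at each $(x_j,r_j)$ with a uniform $K$. Denote the corresponding constant $f_0$ by $f_j$, and set
$$
W_j(x)=r_jW\Big(\frac{x-x_j}{r_j}\Big),\qquad Z_j(x)=r_jZ_w\Big(\frac{x-x_j}{r_j}\Big).
$$
By Proposition \ref{p2.1} and Lemma \ref{l4.1},
\begin{equation}\label{5.3}
|W_j|+|Z_j|\le Cd\ \text{ in }B^j,\qquad\int_{B^j}|DW_j|^2+|DZ_j|^2\le Cr_j^n.
\end{equation}
The errors are measured by the bounded functions
$$
\epsilon_j=\min\Big(1,\frac{|V-W_j|+|Z-Z_j|}{r_j}\Big)+|f-f_j|,\qquad\epsilon=\Big(\sum_j\epsilon_j^2\chi_{B^j}\Big)^{1/2}.
$$
From \eqref{5.3}, Lemma \ref{l5.1} and \eqref{1.7} we get
\begin{gather}
|W_i/f_i-W_j/f_j|+|Z_i-Z_j|\le Cd\,\epsilon\qquad\text{in }B^i\cap B^j,\label{5.4}\\
\int_{B^j}\epsilon_j^2\le2\tau|2B^j\cap\{|Z|<\tau r_j\}|+C_\tau\big(r_j^n\omega(2r_j)^2+r_j\mu(2B^j)\big).\label{5.5}
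\end{gather}

Let $\rho\in[0,R]$, and let $\delta$ be given by Lemma \ref{l4.2}. In $U$ we define
\begin{gather*}
\ell=\rho+\delta d,\qquad\phi_j=\Theta(Z_j/\ell),\qquad\phi=\sum_j\psi_j\phi_j,\\
Q_j=\tr(DW_jD\phi_j),\qquad Q=\sum_j\psi_j\frac{Q_j}{f_j},\qquad E=Q+\frac{\epsilon^2}\ell,\\
R_j=\frac1{f_j}\big(D\phi\,W_j-W_j\Div\phi-DW_j(\phi-\phi_j)\big),\qquad X=\phi+\sum_j\psi_jR_j.
\end{gather*}
We extend $\phi$, $Q$, $E$ and $X$ by zero to $B_{2R}\setminus U$. The statements \eqref{4.6}--\eqref{4.8} are invariant under our change of variables, and $d/\ell\le1/\delta$. So they hold in each $B^j$ with uniform constants. In particular $Q_j\ge0$.

\begin{lemma}\label{l5.2}
Almost everywhere in $U$ we have
\begin{gather}
\ell^2|D\phi|^2+\vartheta'(|Z|/\ell)^2+|\phi-\Theta(Z/\ell)|^2+|X-\phi|^2\le C\ell E,\label{5.6}\\
|X|\le C\frac d\ell\big(1+\sqrt{\ell Q}\big),\qquad|\Div X-Q|\le\frac Q2+C\frac{\epsilon^2}\ell.\label{5.7}
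\end{gather}
If $\rho>0$, then $E\in L^1(B_{2R})$, and the distributional divergence of $X$ in $B_{2R}$ is an integrable function which vanishes outside $U$.
\end{lemma}

\begin{proof}
Work at a point of $B^i$. Since $\sum\nabla\psi_j=0$,
$$
D\phi=\sum_j\psi_jD\phi_j+\sum_j(\phi_j-\phi_i)\otimes\nabla\psi_j.
$$
So \eqref{4.6} and \eqref{5.4} give $\ell|D\phi|\le C(\sqrt{\ell Q}+\epsilon)$. The functions $\Theta$ and $\vartheta'$ are bounded and Lipschitz. Hence replacing $Z_j$ by $Z$ in $\Theta(Z_j/\ell)$ or in $\vartheta'(|Z_j|/\ell)$ costs at most $C\epsilon$. With \eqref{4.6}, this bounds the first three terms of \eqref{5.6}.

Next, $\phi-\phi_j=\sum_k\psi_k(\Theta(Z_k/\ell)-\phi_j)$. By \eqref{4.7} and \eqref{5.4},
$$
|DW_j(\phi-\phi_j)|\le C\frac d\ell\big(\sqrt{\ell Q_j}\,\epsilon+\epsilon^2\big).
$$
Thus $|X-\phi|\le C\frac d\ell(\sqrt{\ell Q}+\epsilon)$. Since $|\phi|\le Cd/\ell$, this completes \eqref{5.6} and gives the first part of \eqref{5.7}.

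By \eqref{4.8}, $\Div(\phi+R_j)=Q_j/f_j$ in $B^j\cap U$. Therefore
\begin{align*}
\Div X-Q=\sum_j\nabla\psi_j\cdot R_j
&=\sum_j\nabla\psi_j\cdot\big(D\phi-(\Div\phi)I\big)\Big(\frac{W_j}{f_j}-\frac{W_i}{f_i}\Big)\\
&\quad-\sum_j\frac1{f_j}\nabla\psi_j\cdot DW_j(\phi-\phi_j).
\end{align*}
Using $|\nabla\psi_j|\le C\psi_j^{1/2}/d$, we bound both sums by $C(\epsilon\sqrt{\ell Q}+\epsilon^2)/\ell$. This gives the second part of \eqref{5.7}.

If $\rho>0$, then \eqref{5.3} gives $\int_{B^j}Q_j\le Cr_j^n/\rho$. So $E$ and $|X|/d$ are integrable in $U$. Multiply $X$ by $\min(1,(d/s-1)^+)$ and let $s\to0$. The term containing the gradient of this factor is at most $2\int_{\{s<d<2s\}}|X|/d$, which tends to zero. This proves the last assertion.
\end{proof}

\subsection{Hausdorff measure of the free boundary}

\begin{lemma}\label{l5.3}
Let $R\le r_0$ and $\mathcal M=R^{n-1}+\mu(B_{3R})$. For all $\rho\in(0,R]$ and $s>0$,
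$$
\int_{B_R}E\le C\mathcal M,\qquad|B_R\cap\{0<d<s\}|\le C\mathcal Ms.
$$
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(B_{2R})$ satisfy $0\le\zeta\le1$, $\zeta=1$ on $B_R$ and $|\nabla\zeta|\le C/R$. We use \eqref{5.7} in the identity $\int\zeta^2\Div X=-2\int\zeta\nabla\zeta\cdot X$. Since $\ell\le3R$, Young's inequality gives
\begin{equation}\label{5.8}
\int_U\zeta^2E\le CR^{n-1}+C\int_U\zeta^2\frac{\epsilon^2}\ell.
\end{equation}
On $2B^j$ the function $\ell$ is comparable to $\ell(x_j)\ge\delta r_j$, and the oscillation of $\zeta$ is at most $Cr_j/R$. Hence
$$
\int_{B^j}\zeta^2\frac{\epsilon_j^2}\ell\le\frac C{\ell(x_j)}\Big(\inf_{2B^j}\zeta^2\Big)\int_{B^j}\epsilon_j^2+C\frac{r_j^{n+1}}{R^2}.
$$
If $\tau\le\delta$, then on $U\cap2B^j\cap\{|Z|<\tau r_j\}$ we have $|Z|\le\ell$, so $1/\ell\le CE$ by \eqref{5.6}. Summing over $j$ and using \eqref{5.5}, we get
$$
\int_U\zeta^2\frac{\epsilon^2}\ell\le C\tau\int_U\zeta^2E+C_\tau\Big(\mathcal M+\int_U\zeta^2\frac{\omega(d)^2}\ell\Big).
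$$
We fix $\tau$ small and absorb the first term in \eqref{5.8}, which is allowed because $E\in L^1$. Thus
\begin{equation}\label{5.9}
\int_U\zeta^2E\le C\mathcal M+C\int_U\zeta^2\frac{\omega(d)^2}\ell.
\end{equation}

Define
$$
\mathcal N(s)=\frac1s\int_{\{0<d<s\}}\zeta^2,\qquad\mathcal N^*(s)=\sup_{t\ge s}\mathcal N(t)<\infty,\qquad I(R)=\int_0^{8R}\omega(t)^2\frac{dt}t.
$$
By \eqref{5.3} there is $c_*\in(0,1)$ such that $|Z_j|\le\ell\le2\rho$ where $d<c_*\rho$. There $Q\ge c/\rho$, by \eqref{4.6}. So for $s=c_*\rho$ we have $\mathcal N(s)\le C\int_U\zeta^2E$.

Split the last integral of \eqref{5.9} into the part on $\{d<s\}$ and the parts on $\{t/2\le d<t\}$, where $t=2^ks\le4R$ and $k\ge1$. These are bounded by $CI(R)\mathcal N(s)$ and $C\omega(t)^2\mathcal N(t)$ respectively. By \eqref{1.8} we conclude that
\begin{equation}\label{5.10}
\mathcal N(s)\le C\int_U\zeta^2E\le C\mathcal M+CI(R)\mathcal N^*(s),\qquad s=c_*\rho\le c_*R.
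\end{equation}
For $s\ge c_*R$ we trivially have $\mathcal N(s)\le CR^{n-1}$. Hence $\mathcal N^*(s)\le C\mathcal M+CI(R)\mathcal N^*(s)$ for every $s>0$. By \eqref{1.6} we can choose $r_0$ so that $CI(R)\le1/2$. Then $\mathcal N^*\le C\mathcal M$, and \eqref{5.10} also bounds $\int\zeta^2E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5.1}]
Take $R=2r$, and let $z_1,\dots,z_k$ be a maximal $2s$-separated subset of $\Gamma\cap B_r(x_0)$. The balls $B_s(z_i)\subset B_R$ are disjoint. By Theorem \ref{t3.1}, each contains a ball of radius $cs$ lying in $\{0<d<s\}$. Lemma \ref{l5.3} gives $ks^n\le C\mathcal Ms$, which is the covering estimate. Letting $s\to0$ gives the bound on the measure. The perimeter is then finite by Federer's criterion \cite[Section 5.11]{EG}.
\end{proof}

\subsection{Rectifiability}

As $\rho\to0$, the functions $E$ and $X$ converge a.e. to those defined with $\rho=0$. By Lemmas \ref{l5.2} and \ref{l5.3}, $X$ stays bounded in $L^2(B_R)$, while $E$ and $\Div X$ stay bounded in $L^1(B_R)$. From now on $\rho=0$. Then $E\in L^1(B_R)$, and $\Div X$ is a finite signed measure in $B_R$. The set
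$$
\Gamma_*=\Big\{x\in\Gamma\cap B_R:\ \lim_{r\to0}r^{1-n}\int_{B_r(x)}E=0\Big\}
$$
contains $\Hn$-almost all of $\Gamma\cap B_R$ \cite[Section 2.4.3]{EG}.

Let $x\in\Gamma$ and $r_k\to0$. We use \eqref{3.1} and apply Corollary \ref{c2.1} at the scales $Lr_k$, $L\in\mathbb N$. A subsequence of the natural rescalings at $(x,r_k)$ then converges, locally uniformly and in $W^{1,1}_{\loc}$, to some $v\in C^1(\R^n)$, called a \emph{blow-up}. By \eqref{3.2}, $0\in\partial\{v>0\}$. The idea of obtaining one-dimensional blow-ups from an estimate of Carleson type appears in \cite{An}.

\begin{lemma}\label{l5.4}
Let $v$ be a blow-up at $x\in\Gamma_*$. Then $\{v>0\}$ is a half-space or the union of two disjoint half-spaces, and in each of them $\nabla v/|\nabla v|$ is the inner unit normal. Moreover $\phi(x+r_k\cdot)\to\nabla v/|\nabla v|$ in $L^2_{\loc}(\{v>0\})$ along a subsequence.
\end{lemma}

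\begin{proof}
We may assume that $d(x+r_k\cdot)/r_k\to d_\infty$ locally uniformly. Clearly $v=0$ on $\{d_\infty=0\}$. By \eqref{2.3}, $Z(x+r_k\cdot)/r_k$ converges locally in measure to $Z_v=h(|\nabla v|)\nabla v/|\nabla v|$.

On compact subsets of $\{d_\infty>0\}$, the function $\ell(x+r_k\cdot)$ is comparable to $r_k$. We apply \eqref{5.6} and the definition of $\Gamma_*$ there. The second term shows that $|Z_v|\ge\frac\pi2\delta d_\infty$. So $\nabla v\ne0$ in $\{d_\infty>0\}$, and this set equals $\{v>0\}$. The third term shows that $\phi(x+r_k\cdot)\to\nabla v/|\nabla v|$. The first term shows that this limit is locally constant.

Let $O$ be a component of $\{v>0\}$, so that $\nabla v=|\nabla v|e$ in $O$ for some unit vector $e$. If $\Pi$ is a hyperplane orthogonal to $e$, then $v$ is a positive constant on each component of $O\cap\Pi$. Such a component is open and closed in $\Pi$, so it equals $\Pi$. Thus $O=\{y\cdot e\in I\}$ for an open interval $I$ on which $v$ is increasing. Since $v$ vanishes on $\partial O$ and $0\notin O$, $I$ is a half-line $(t,\infty)$.
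\end{proof}

Let $\Gamma_2$ be the set of points of $\Gamma_*$ at which the zero set of every blow-up is a hyperplane, and let $\Gamma_1=\Gamma_*\setminus\Gamma_2$. The coincidence set has density zero at the points of $\Gamma_2$. By \eqref{3.2}, the rescalings eventually vanish on compact subsets of the interior of $\{v=0\}$. So the coincidence set has positive upper density at the points of $\Gamma_1$. In particular both sets are Borel.

\begin{proof}[Proof of Theorem \ref{t5.2}]
By Theorem \ref{t3.1}, $\Gamma_1$ lies in the essential boundary of $\{u>0\}$. This is a set of locally finite perimeter, so $\Gamma_1$ is rectifiable by the theorems of De Giorgi and Federer \cite[Sections 5.7, 5.8]{EG}.

Let $x\in\Gamma_2$. By \eqref{5.6}, $(X-\phi)(x+r\cdot)\to0$ in $L^2_{\loc}(\R^n)$. Since $|\phi|\le1$, Lemma \ref{l5.4} shows that every sequence $r_k\to0$ has a subsequence along which $X(x+r_ky)\to\operatorname{sign}(y\cdot e)\,e$ in $L^1_{\loc}(\R^n)$, for some unit vector $e$. Hence, for every radial $\zeta\in C_c^\infty(\R^n)$,
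\begin{equation}\label{5.11}
\lim_{r\to0}r^{1-n}\int\zeta\Big(\frac{y-x}r\Big)\,d(\Div X)(y)=2\int_{\R^{n-1}}\zeta.
\end{equation}
Let $\mathfrak m$ be the restriction of $\Hn$ to $\Gamma_2$. It is a finite measure by Theorem \ref{t5.1}. For $\mathfrak m$-a.e. $x$ we have $\mathfrak m(B_r(x))=O(r^{n-1})$ and, by the differentiation theorem for Radon measures, there is $\theta(x)\in\R$ with
$$
|\Div X-\theta(x)\mathfrak m|(B_r(x))=o(r^{n-1}).
$$
So \eqref{5.11} holds with $\theta(x)\mathfrak m$ in place of $\Div X$, and $\theta(x)>0$. Approximating $\chi_{B_1}$ from above and below by radial functions, we find that $\lim_{r\to0}r^{1-n}\mathfrak m(B_r(x))$ exists and is positive and finite. By Preiss' theorem \cite{Pr}, a Radon measure with this property at almost every point is $(n-1)$-rectifiable.
\end{proof}

\section{$C^{1,\beta}$ regularity of the free boundary for H\"older data}

\begin{theorem}\label{t6.1}
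Assume \eqref{1.1}--\eqref{1.7}, with $\omega_0(r)+\omega_1(r)\le Cr^{\alpha_0}$ and $f\in C^{0,\alpha_0}(\Omega)$ for some $\alpha_0>0$. Then there is a relatively open set $\mathcal R\subset\Gamma$ such that:

$i)$ near each point of $\mathcal R$, the set $\{u>0\}$ is the region above a $C^{1,\beta}$ graph, for some $\beta>0$;

$ii)$ the coincidence set has density zero at $\Hn$-a.e. point of $\Gamma\setminus\mathcal R$.

\noindent In particular $\mathcal R$ contains $\Hn$-almost all of the essential free boundary, and $\Gamma\setminus\mathcal R$ has null perimeter.
\end{theorem}

In this section the constants also depend on the H\"older norm of $f$. For the frozen problem we follow the classical route from flatness to a cone of monotonicity, and then to a boundary Harnack inequality \cite{C2}. As in De Silva and Savin \cite{DS}, the key step is to remove a small error from an inequality between solutions. Here the ellipticity of the linearized equation is not known in advance, and we compensate for this with Lemma \ref{l4.1}.

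\begin{lemma}\label{l6.1}
There is $\eta_0\in(0,1)$, depending on $K$, with the following property. Let $w$ satisfy \eqref{4.1}, and let $z=\theta|\nabla w|+\xi\cdot\nabla w$ with constant $\theta\ge0$ and $\xi\in\R^n$. Suppose that in $B_1$
$$
z\le3|\nabla w|,\qquad|\nabla w|\le z^++3(\partial_nw)^+,\qquad z\le\eta_0.
$$
Then $z\le\frac12\partial_nw$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
By \eqref{4.5} with $\phi=\theta\nu+\xi$, and by \eqref{4.4}, every function of this form satisfies
\begin{equation}\label{6.1}
\Div\Big(\frac{h(t)}t\mathcal A\nabla z\Big)\ge0\quad\text{in }O,\qquad\text{with equality if }\theta=0.
\end{equation}
Put $z_k=z-(\frac12-2^{-k-1})\partial_nw$, $\rho_k=\frac12+2^{-k-1}$ and $\eta_k=L^{-k}\eta_0$, with $L\ge2$ to be chosen. It suffices to prove by induction that $z_k\le\eta_k$ in $B_{\rho_k}$. This holds for $k=0$. Assume it for $k$, and let
$$
D=B_{\rho_k}\cap\{z_{k+1}>\eta_{k+1}/2\}.
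$$
In $D$ we have $2^{-k-2}\partial_nw=z_k-z_{k+1}\le\eta_k$, and so $z\le C2^k\eta_k$. Also $z_{k+1}\le4|\nabla w|$. The hypotheses therefore give
$$
\eta_{k+1}/8\le|\nabla w|\le C2^k\eta_k\qquad\text{in }D.
$$
Thus $h(t)/t$ varies on $D$ by a factor at most $(C2^kL)^{s_+}$, and Lemma \ref{l4.1} gives $|D|\le C(2^k\eta_k)^{s_-}$.

The function $\bar z=(z_{k+1}-\eta_{k+1}/2)^+$ is at most $C2^k\eta_k$ in $B_{\rho_k}$ and vanishes near the complement of $O$. Replace the matrix in \eqref{6.1} outside $D$ by a suitable multiple of the identity. Then $\bar z$ is a subsolution in $B_{\rho_k}$ of an equation with ellipticity ratio at most $C(C2^kL)^{s_+}$. The constant in Moser's $L^2$--$L^\infty$ estimate \cite[Section 8.6]{GT} is polynomial in this ratio and in $(\rho_k-\rho_{k+1})^{-1}$. So, with $C$ and $C'$ independent of $k$ and $L$,
$$
\sup_{B_{\rho_{k+1}}}\bar z\le(C2^kL)^{C'}\eta_k^{s_-/2}\,\eta_{k+1}.
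$$
Choose $L$ with $L^{s_-/2}\ge2^{C'}$, and then $\eta_0$ with $(CL)^{C'}\eta_0^{s_-/2}\le1/2$. Then $z_{k+1}\le\eta_{k+1}$ in $B_{\rho_{k+1}}$.
\end{proof}

\begin{lemma}\label{l6.2}
Let $w\ge0$ satisfy \eqref{4.1} and $f_0\chi_{\{w>0\}}\le\Div b(\nabla w)\le f_0$. Suppose that $|\nabla w|-2\partial_ew\le\eta_0$ in $B_1$ for a unit vector $e$. Then for each $y_0\in B_{1/4}\cap\partial\{w>0\}$ there is a unit vector $e'$ such that
$$
|\nu(y)-e'|\le C|y-y_0|^{\alpha_1}\qquad\text{in }O\cap B_{1/4}(y_0),
$$
with a uniform $\alpha_1\in(0,1)$.
\end{lemma}

\begin{proof}
We may take $e=e_n$. Lemma \ref{l6.1}, with $z=|\nabla w|-2\partial_nw$, gives
\begin{equation}\label{6.2}
|\nabla w|\le3\partial_nw\qquad\text{in }B_{1/2}.
\end{equation}
It suffices to show that, for $s\le1/80$, the oscillation of $\partial_iw/\partial_nw$ on $O\cap B_{s/2}(y_0)$ is at most $1-c$ times its oscillation on $O\cap B_{5s}(y_0)$. Replace $w$ by $w(y_0+sy)/(sh^{-1}(s))$, which solves the same problem in $B_{20}$ for another pair in $\mathcal F$. By Proposition \ref{p2.1}, $\|\nabla w\|_{C^\alpha(B_5)}\le C$. Let $\eta_0'$ be the constant of Lemma \ref{l6.1} for this bound, and let $D=B_1\cap\{|\nabla w|\ge\eta_0'\}$.

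Let $y\in D$. Then $\nabla w\ne0$, and hence $w>0$, in a ball $B_c(y)$. By \eqref{6.2}, $w$ is nondecreasing in the direction $3e_n-y$. So $w>0$ in the $c$-neighbourhood of the segment $[y,3e_n]$. In $\{w>0\}$ we have $\Div(\partial_nW)=0$. By \eqref{4.2}, \eqref{6.2} and Lemma \ref{l4.1}, $h(\partial_nw)\in W^{1,2}_{\loc}$ and
$$
\partial_nW=\tilde{\mathcal A}\,\nabla h(\partial_nw),\qquad\tilde{\mathcal A}=\frac{h(t)}{t\,h'(\partial_nw)}\mathcal A\ \text{ in }O,\quad\tilde{\mathcal A}=I\ \text{ outside }O.
$$
The matrix $\tilde{\mathcal A}$ is uniformly elliptic. So the Harnack inequality for $h(\partial_nw)$ gives $\partial_nw\ge c$ in a smaller uniform neighbourhood of the segment. There equation \eqref{6.1} is uniformly elliptic.

Suppose that $l_1\partial_nw\le\partial_iw\le l_2\partial_nw$ in $B_5$, with $l_1<l_2$. The functions
$$
z_1=\frac{\partial_iw-l_1\partial_nw}{l_2-l_1},\qquad z_2=\partial_nw-z_1
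$$
are nonnegative solutions of \eqref{6.1}. One of them, say $z_1$, is at least $\frac12\partial_nw$ at $3e_n$. The Harnack inequality along the segments gives $z_1\ge c'\partial_nw$ in $D$. Then $z=\partial_nw-z_1/c'$ satisfies $z\le|\nabla w|$ in $B_1$ and $z\le0$ in $D$, so $z\le\eta_0'$ in $B_1$. Lemma \ref{l6.1} gives $z_1\ge\frac{c'}2\partial_nw$ in $B_{1/2}$, which is the required decay.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t6.1}]
For $x\in\Gamma$, let $v$ be the natural rescaling at $(x,r)$. By \eqref{3.1}, $v\le C$ in $B_8$. Given a small $\eta_1$, call $(x,r)$ \emph{flat} if there are a unit vector $e$ and a Lipschitz function $\tilde v$ with
$$
|\nabla\tilde v|\le2\partial_e\tilde v\ \text{ in }B_2,\qquad\|v-\tilde v\|_{L^\infty(B_2)}<\eta_1.
$$

\emph{Step 1: comparison.} Let $f_0=f(x)$, and let $w$ solve the zero obstacle problem for $b$ and $f_0$ in $B_2$, with boundary values $v$. As in Proposition \ref{p1.1}, $f_0\chi_{\{w>0\}}\le F_w\le f_0$. Considering separately $\{v>w\}$ and $\{v<w\}$, we see that
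$$
(F_v-F_w)(v-w)\ge(f(x+ry)-f_0)(v-w).
$$
By \eqref{2.6} and \eqref{2.7}, $\|v-w\|_{L^1(B_2)}$ is bounded by a positive power of $r$. Both functions are uniformly H\"older continuous in $B_{7/4}$. Hence there is $\gamma_1>0$ such that, for small $r$,
\begin{equation}\label{6.3}
|v-w|\le s^{4N}\ \text{ in }B_{3/2},\qquad s:=r^{\gamma_1}.
\end{equation}

Suppose now that $(x,r)$ is flat and $r$ is small, so that $|w-\tilde v|\le2\eta_1$ in $B_{3/2}$. Mollification preserves the inequality $|\nabla\tilde v|\le2\partial_e\tilde v$. Mollifying at scale $\eta_1^{1/2}$ and using $\nabla w\in C^\alpha$, we get $|\nabla w|-2\partial_ew\le C\eta_1^{\alpha/2}$ in $B_1$. We fix $\eta_1$ so that Lemma \ref{l6.2} applies.

There is a point $y_0\in B_{s^2}\cap\partial\{w>0\}$. Indeed, $w\not\equiv0$ in $B_{s^2}$ by \eqref{6.3}, since \eqref{3.2} gives $\sup_{B_{s^2}}v\ge cs^{2N}$. If $w$ were positive in all of $B_{s^2}$, then \eqref{6.2} and Proposition \ref{p2.1} $iii)$ would give
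$$
w(0)\ge\sup_{B_{s^2/8}(-s^2e/2)}w\ge cs^{2N},
$$
contradicting $v(0)=0$. Let $e'$ be the vector given by Lemma \ref{l6.2} at $y_0$.

\emph{Step 2: flatness persists.} Fix $\tau$ so small that $\nu\cdot e'\ge1/2$ in $O\cap B_{3\tau}(y_0)$. For small $r$ we then have $|\nabla w|\le2\partial_{e'}w$ in $B_{2\tau}$. The natural rescaling at $(x,\tau r)$ is $v(\tau y)/(\tau h^{-1}(\tau))$, so \eqref{6.3} shows that $(x,\tau r)$ is flat. By induction, $(x,\tau^kr)$ is flat for every $k$.

\emph{Step 3: position of the free boundary.} In $B_{4s}(y_0)$, the function $w$ is nondecreasing in every direction $\xi$ with $\xi\cdot e'\ge Cs^{\alpha_1}|\xi|$. Let $y\in B_s$ and let $C_2$ be large. If $y\cdot e'\ge C_2s^{1+\alpha_1}$, then $w(y)\ge\sup_{B_{s^2}(y_0)}w\ge cs^{2N}$, so $v(y)>0$. If $y\cdot e'\le-C_2s^{1+\alpha_1}$, then $w\le w(y_0)=0$ in $B_{s^2}(y)$. So $v\le s^{4N}$ there, and \eqref{3.2} forces $v(y)=0$.

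By Step 2 this applies at all the scales $\tau^kr$. The radii $(\tau^kr)^{1+\gamma_1}$ form a geometric sequence. So, with $\beta=\alpha_1\gamma_1/(1+\gamma_1)$, for each $t\le r^{1+\gamma_1}$ there is a unit vector $e_{x,t}$ such that, for $y\in B_t(x)$,
\begin{equation}\label{6.4}
\begin{aligned}
u(y)>0&\quad\text{if }(y-x)\cdot e_{x,t}>Ct^{1+\beta},\\
u(y)=0&\quad\text{if }(y-x)\cdot e_{x,t}<-Ct^{1+\beta}.
\end{aligned}
\end{equation}

\emph{Step 4: conclusion.} Let $x_*\in\Gamma_1$. By Lemma \ref{l5.4}, the zero set of some blow-up $v$ at $x_*$ is a half-space or a slab, with $0$ on its boundary. Thus $\nabla v=|\nabla v|e$ near $0$, and $(x_*,r)$ is flat for some arbitrarily small $r$. Fix such an $r$. By continuity, $(x,r)$ is flat for all $x\in\Gamma$ near $x_*$, so \eqref{6.4} holds for these $x$.

Comparing \eqref{6.4} on overlapping balls gives $|e_{x,t}-e_{x',t'}|\le Ct^\beta$ when $|x-x'|\le t/4$ and $t/2\le t'\le t$. Hence $e_x=\lim_{t\to0}e_{x,t}$ exists, it is $\beta$-H\"older continuous in $x$, and \eqref{6.4} holds with $e_x$ in place of $e_{x,t}$. Near $x_*$, each line parallel to $e_{x_*}$ therefore meets $\Gamma$ exactly once, and the resulting graph is differentiable with normal $e_x$. So $i)$ holds at $x_*$.

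Let $\mathcal R$ be the set of all points of $\Gamma$ at which $i)$ holds. It is relatively open and contains $\Gamma_1$. So almost every point of $(\Gamma\setminus\mathcal R)\cap B_R$ lies in $\Gamma_2$, which proves $ii)$.
\end{proof}

\begin{remark}
Theorem \ref{t6.1} gives Caffarelli's alternative at almost every free boundary point; we do not claim it at every point. The points of density zero have to be allowed. Already for the Laplacian with a smooth $f$ they may form a Cantor set of positive $\Hn$-measure \cite{Sc}. They are covered by Theorems \ref{t5.1} and \ref{t5.2}.
\end{remark}

\section{Optimality of the continuity assumptions}

We finally show that \eqref{1.6} cannot be weakened, either for the coefficient or for the exponent, within a class of mildly regular moduli. For the Laplacian, Blank \cite{Bl} showed that the free boundary can lose its smoothness when $f$ is not Dini continuous. The role of square Dini conditions for conformal maps goes back to Carleson \cite{Ca}, and the lacunary maps used below are classical \cite{Po}.

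\begin{theorem}\label{t7.1}
Let $\omega:(0,1]\to(0,1]$ be nondecreasing, with $r^{-1/4}\omega(r)$ nonincreasing and $\int_0^1\omega(r)^2\,dr/r=\infty$. Let $n\ge2$ and $1<p_0<\infty$. There are a ball $\Omega\subset\R^n$ of diameter less than $1/2$, a function $0\le u\in C^1(\overline\Omega)$, and functions $M$ and $p$, as close to $1$ and $p_0$ as we wish, such that
$$
|M(x)-M(x')|\le\omega(|x-x'|),\qquad|p(x)-p(x')|\le\frac{\omega(|x-x'|)}{\ln(1/|x-x'|)},
$$
$$
\Div\big(M|\nabla u|^{p_0-2}\nabla u\big)=\Div\big(|\nabla u|^{p(x)-2}\nabla u\big)=\chi_{\{u>0\}}\qquad\text{in }\Omega,
$$
and neither the $\Hn$-measure of $\Gamma$ nor the perimeter of $\{u>0\}$ is locally finite.
\end{theorem}

\begin{proof}
By adding dummy variables we may assume $n=2$. Below, $\epsilon>0$ is small and the constants $C$ do not depend on it.

\emph{Step 1: the domain.} For $|\zeta|<1$ put $y=1-|\zeta|$ and
$$
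\varphi(\zeta)=\epsilon\sum_{k\ge0}\omega(4^{-k})\zeta^{2^k},\qquad\Psi(\zeta)=\int_0^\zeta e^{\varphi}.
$$
Since $\omega(4^{-k})\le\omega(y^2)\max(1,(2^ky)^{-1/2})$, summation gives
\begin{equation}\label{7.1}
y^j|\varphi^{(j)}(\zeta)|\le C\epsilon\,\omega(y^2)\quad(j=1,2,3),\qquad|\varphi(\zeta)|\le C\epsilon\ln(1/y).
\end{equation}
For small $\epsilon$ we have $(1-|\zeta|^2)|\Psi''/\Psi'|\le1/2$. By Becker's criterion \cite{Be}, $\Psi$ maps the disc conformally onto a domain $D$ bounded by a quasicircle.

If $\partial D$ had finite length, $\Psi'$ would belong to the Hardy space $H^1$ \cite[Chapter 6]{Po}. It would then have finite nonzero radial limits a.e., and $\varphi$ would have finite radial limits a.e. For a lacunary series this forces the coefficients to be square summable \cite[Chapter V, \S6]{Zy}, whereas $\sum\omega(4^{-k})^2=\infty$. So $\partial D$ has infinite length, and by compactness this is so in every neighbourhood of some $x_*\in\partial D$. Both sides of a quasicircle have positive lower density at each of its points. Hence $\partial D$ is the essential boundary of $D$, and $D$ has infinite perimeter near $x_*$.

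\emph{Step 2: a regularized distance.} Define $\rho(\Psi(\zeta))=y|\Psi'(\zeta)|$, and $\rho=0$ outside $D$. By \eqref{7.1}, $y^2\le\rho\le y^{1/2}$. A direct computation gives
$$
\rho_{x_1}-i\rho_{x_2}=e^{-i\operatorname{Im}\varphi}\big(-\bar\zeta/|\zeta|+y\varphi'(\zeta)\big).
$$
Up to the rotation by $\operatorname{Im}\varphi$, the operator $\rho\nabla_x$ is $y\nabla_\zeta$. Also $y\le\epsilon\omega(y^2)$ for small $y$. So \eqref{7.1} gives, in $D_0=\{0<\rho<\rho_0\}$ with $\rho_0$ small,
\begin{equation}\label{7.2}
\big||\nabla\rho|-1\big|+\rho|D^2\rho|+\rho^2|D^3\rho|\le C\epsilon\,\omega(\rho).
\end{equation}

\emph{Step 3: the flux.} Let $Y=\rho\nabla\rho$ and $B=\Div Y$. By \eqref{7.2}, $|B-1|+\rho|\nabla B|\le C\epsilon\omega(\rho)$ and $DY\ge-C\epsilon I$. The flow $\Phi_t$ of $-Y$ is defined in $D_0$ for all $t\ge0$, and
$$
e^{-(1+C\epsilon)t}\rho\le\rho\circ\Phi_t\le\rho,\qquad\|D\Phi_t\|\le e^{C\epsilon t}.
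$$
Its Jacobian is $J_t=\exp\big(-\int_0^tB\circ\Phi_s\,ds\big)\le e^{-(1-C\epsilon)t}$, and $\partial_tJ_t=-\Div(J_tY)$. Hence $\theta=\int_0^\infty J_t\,dt$ satisfies
\begin{equation}\label{7.3}
\Div(\theta Y)=1\qquad\text{in the sense of distributions in }D_0.
\end{equation}
We have $\theta-1=\int_0^\infty k_t\,dt$, where $k_t=(1-B\circ\Phi_t)J_t$. For small $\epsilon$ the bounds above give
$$
|k_t|\le C\epsilon\,\omega(\rho)e^{-t/2},\qquad|\nabla k_t|\le C\epsilon\,\omega(\rho)\rho^{-1}e^{t/2}.
$$
Note that $\int_0^\infty\min(e^{-t/2},se^{t/2})\,dt\le4\sqrt s$. Therefore $F=\theta-1$ satisfies, for $|x-x'|\le\rho(x)/4$,
\begin{equation}\label{7.4}
|F(x)|\le C\epsilon\,\omega(\rho(x)),\qquad|F(x)-F(x')|\le C\epsilon\,\omega(\rho(x))\Big(\frac{|x-x'|}{\rho(x)}\Big)^{1/2}.
\end{equation}

\emph{Step 4: the coefficients.} Let $\Omega$ be a small ball centred at $x_*$. Put $q=p_0/(p_0-1)$ and $u=\rho^q/q$. In $\Omega\cap D$ define
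$$
M=\theta|\nabla\rho|^{2-p_0},\qquad p=p_0+\frac{\ln M}{\ln|\nabla u|},
$$
and set $M=1$, $p=p_0$ in $\Omega\setminus D$. Both fluxes in the statement equal $\theta Y$ in $D$ and vanish outside $D$. Since $|\theta Y|\le C\rho$, we can multiply by $\min(1,(\rho/s-1)^+)$ and let $s\to0$. With \eqref{7.3}, this shows that their divergence in $\Omega$ is $\chi_D$.

By \eqref{7.2}, $F=M-1$ satisfies \eqref{7.4}. The function $-\ln|\nabla u|$ is comparable to $\ln(1/\rho)$, and its gradient is at most $C/\rho$. So $F=p-p_0$ satisfies \eqref{7.4} with $\omega_1(r)=\omega(r)/\ln(1/r)$ in place of $\omega$. Both $r^{-1/2}\omega(r)$ and $r^{-1/2}\omega_1(r)$ are nonincreasing for small $r$.

Take $x,x'\in\Omega$ with $\rho(x)\ge\rho(x')$. Use the second bound of \eqref{7.4} if $|x-x'|\le\rho(x)/4$, and the first bound otherwise. We find that $M$ and $p$ have moduli $C\epsilon\omega$ and $C\epsilon\omega_1$. Taking $\epsilon$ small completes the proof.
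\end{proof}

\begin{remark}
The function $u$ solves $(P)$ for either operator, with $f=1$ and its own boundary values. The choice $\omega(r)=(\ln(e^2/r))^{-1/2}$ gives an exponent with $|p(x)-p(x')|\le|\ln|x-x'||^{-3/2}$. So, for the $p(x)$-Laplacian, the modulus $C|\ln r|^{-s}$ guarantees a free boundary of locally finite $\Hn$-measure if and only if $s>3/2$. In particular, log-H\"older continuity of $p$ is not enough.
\end{remark}

\end{document}
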